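\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\U}{\mathbf U}
\newcommand{\OO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\hyp}[2]{$(\mathbf H_{#1}^{#2})$}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{\bf Regional control of degenerate diffusions:\\ the Bellman equation on interfaces\\ of any codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study stochastic control problems in $\R^N$ whose noise, drift, discount and running cost change from one region to another. The regions may meet along interfaces of any codimension, as in a triple junction or a chessboard, and the noise may be degenerate. We identify the conditions that must be added to the Hamilton-Jacobi-Bellman equation on the interfaces, and we prove a comparison principle. Besides tangential inequalities, only one family of conditions is needed: Kirchhoff-type inequalities along the rays on which the normal part of the noise is purely radial. The noise is either constant in each region, with arbitrary degeneracy, or variable and transversal to the interfaces; for instance, it may vanish in some regions and be nondegenerate in the others. Under a controllability assumption, the value function is the unique solution, and subsolutions are exactly the limits of classical ones.
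\end{abstract}

\noindent{\bf Key-words}: Stochastic optimal control, discontinuous coefficients, stratified domains, Bellman equation, viscosity solutions, Walsh diffusions.\\
{\bf AMS Class. No}: 49L20, 49L25, 35J70, 93E20.

\section{Introduction}

In \cite{BBC1,BBC2}, Barles, Briani and Chasseigne considered deterministic control problems whose dynamics and costs differ on the two sides of a smooth hypersurface. They showed that the Bellman equation, understood in Ishii's sense, may have several solutions. They also showed that one more subsolution inequality on the hypersurface singles out the value function $\U^-$ of the problem in which all sliding strategies are allowed. Triple junctions and chessboards, which they left aside, are now covered by the theory of stratified problems \cite{BH,BC1,BC2}. That theory is of first order. This article answers the same questions for controlled diffusions, with a degenerate and discontinuous noise and interfaces of any codimension: which conditions must be put on the interfaces, and do they give uniqueness?

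More precisely, each control $\alpha$ may be used only in a closed set $P_\alpha$, and $A(x)$ denotes the set of controls available at $x$. Writing $a:X=\tr(aX)$, the Bellman equation is
\begin{equation}\label{HJB}
\max_{\alpha\in A(x)}L_\alpha u=0,\qquad
L_\alpha u:=-a(x,\alpha):D^2u-b(x,\alpha)\cdot Du+c(x,\alpha)u-l(x,\alpha).
\end{equation}
Its coefficients jump along the boundaries of the sets $P_\alpha$.

Noise creates a difficulty that has no deterministic analogue. A diffusion can interact with an interface through a local time, without spending any time on it. A hypersurface can be left in only two ways, and this interaction is recorded by one Kirchhoff condition. A corner can be left in a continuum of directions, and one might expect the interface conditions to involve all possible exit laws, or cell problems on the normal cone. We show that they are much simpler.

Let $M$ be a flat piece of interface, and let $a^\perp$ be the block of $a$ normal to $M$. We call a unit normal vector $\theta$ a \emph{leg} of $M$ if, on the ray leaving $M$ in the direction $\theta$, some available control has $a^\perp=\gamma\,\theta\otimes\theta$ with $\gamma>0$. The subsolution condition on $M$ is that \emph{there is a normal vector field $q$ such that}
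\begin{align}
-a:D_M^2u-b\cdot(D_Mu+q)+cu-l&\le0&&\text{for all available controls with }a^\perp=0,\label{introT}\\
q\cdot\theta&\le\partial_\theta u&&\text{for all legs }\theta.\label{introK}
\end{align}
Nothing is added for supersolutions.

To interpret these conditions, take nonnegative measures $m$ on the controls of \eqref{introT} and $\pi$ on the legs, such that $\int b^\perp dm=\int\theta\,d\pi$. Eliminating $q$ gives
$$\int\big(-a:D_M^2u-b\cdot D_Mu+cu-l\big)\,dm\ \le\ \int\partial_\theta u\,d\pi .$$
For $\pi=0$ this is a Ventcell inequality, which reduces to the tangential inequality of \cite{BBC2} when there is no noise. For $m=0$ it is the Kirchhoff inequality of a Walsh diffusion \cite{BPY}, which moves along the legs and chooses a new one at each visit to $M$. The general case corresponds to a sticky Walsh diffusion. No such process is put into the model; it arises from the discontinuity of the noise.

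Our main result is that these conditions are sufficient. We prove comparison between locally Lipschitz subsolutions and lower semicontinuous supersolutions, without any controllability (Theorem~\ref{thm:comp}). It holds in two settings. In the first, the interfaces are polyhedral and the diffusion matrices are constant in each region, with arbitrary degeneracy. In the second, the interfaces are curved and the noise is variable, but it is either absent or transversal to the interfaces. This includes equations that are uniformly elliptic in some regions and of first order in the others.

Under a controllability assumption, the value function is then the unique solution (Theorem~\ref{thm:main}), and subsolutions are exactly the limits of classical subsolutions (Theorem~\ref{thm:smooth}). An example shows that $N+1$ legs can be needed together at a point of $\R^N$, and that the value function is discontinuous with respect to the noise (Proposition~\ref{prop:ex}). Our controllability assumption allows a noise on which the controller has no action, provided that the state can be displaced at a proportional cost. It is stronger than the normal controllability of \cite{BBC2}; the limits of our results are listed in Section~\ref{sec:FRE}.

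As in \cite{BBC2,BC1}, we rely on a local comparison result, on tangential regularization, and on an induction on the codimension. The new step, given in the Appendix, concerns the normal variable $y$. The function $|y|$ is strictly subharmonic, at rate $1/|y|$, for every noise that is not radial. We use this gain to deform the subsolution, in finitely many steps, into a smooth function that still touches the supersolution from below. The gain is lost only along the legs, and there \eqref{introK} supplies the missing sign. Variable noise is reduced to constant noise by a blow-up, a method used for first-order junction problems in \cite{LS,FIM}.

For first-order problems with discontinuities we refer to \cite{BH,RZ,IM,BBCI} and to the book \cite{BC2}. The second-order results closest to ours concern networks or interfaces of codimension one. Imbert and Nguyen \cite{IN} treat a diffusion that vanishes at the junction. Lions and Souganidis \cite{LS}, Barles, Ley and Topp \cite{BLT} and Ohavi \cite{Oh} study Kirchhoff conditions. Barles and Chasseigne \cite{BC3} study Ventcell boundary conditions, and Karatzas and Yan \cite{KY} the control of Walsh diffusions.

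In higher codimension, the results we know are for linear, uniformly elliptic operators. Bass and Pardoux \cite{BP} proved uniqueness for matrices that are constant on polyhedra, and Safonov \cite{Saf} for discontinuity sets of small dimension. By Nadirashvili's example \cite{Nad}, some structure is needed even then. To our knowledge, no comparison result was available for degenerate second-order Bellman equations with interfaces of codimension two or more.

\section{The optimal control problem}

\noindent\textsc{Regions and controls ---} We are given closed sets $P_1,\dots,P_k$ covering $\R^N$ and compact metric spaces $A_1,\dots,A_k$, with disjoint union $A$. For $\alpha\in A_j$ we write $P_\alpha=P_j$, and we set $A(x)=\{\alpha:x\in P_\alpha\}$. A set $P_j$ may be the closure of a region, a piece of interface carrying its own control problem, or the whole space. The coefficients $\sigma,b,c,l$ are defined on $\R^N\times A$, and $a=\frac12\sigma\sigma^T$.

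\begin{itemize}
\item[\hyp{\rm C}{1}] \textit{The coefficients are bounded and continuous, with $c\ge0$ and $l\ge1$. Uniformly in $\alpha$, the functions $b,c,l$ are Lipschitz continuous in $x$, and $\sigma$ is bounded in $C^2(\R^N)$.}
\item[\hyp{\rm C}{2}] \textit{There is $\nu>0$ such that, for all $x,p\in\R^N$, some $\alpha\in A(x)$ satisfies $c(x,\alpha)\ge\nu$, and some $\alpha'\in A(x)$ satisfies $\sigma(\cdot,\alpha')\equiv0$ and $-b(x,\alpha')\cdot p\ge\nu|p|$.}
\end{itemize}

When $c$ is bounded below by a positive constant, $l\ge1$ is only a normalization. We allow $c=0$ in order to include singular control. Indeed, controls with $\sigma=0$, $c=0$, $|b|\le1$ and $l=\ell$ displace the state at cost $\ell$ per unit length. They add the term $|Du|-\ell$ to the maximum in \eqref{HJB}, and they give the second part of \hyp{\rm C}{2} whatever the other controls are.

\medskip
\noindent\textsc{Geometry ---} The regions are locally polyhedral up to a change of variables.
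\begin{itemize}
\item[\hyp{\Omega}{}] \textit{Each point has a neighborhood that is mapped by a smooth diffeomorphism onto a ball $B$ centered at $0$, with the following property. There is a finite partition of $\R^N$ into relatively open convex polyhedral cones, the closure of each being a union of some of them, such that each $P_j$ is mapped onto the trace on $B$ of a union of these cones.}
\end{itemize}
We fix such \emph{charts}, and we call \emph{cells} the traces of the cones on $B$. In a chart the coefficients are transformed by It\^o's formula, and we keep the same notation for them. For a cell $M$, we denote by $T_M$ its linear span and by $a^\perp$ the block of $a$ on $T_M^\perp$.

Near a point $x_0\in M$ we write $x=x_0+(z,y)$ with $z\in T_M$ and $y\in T_M^\perp$, and we set $\hat y=y/|y|$. Near $x_0$, every cell is invariant under translations in $z$ and dilations centered at $x_0$. Moreover, the cells other than $M$ have smaller codimension, and $A(x)\subset A(x_0)$.

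\begin{itemize}
\item[\hyp{\sigma}{}] \textit{In each chart, one of the following holds.}
\begin{itemize}
\item[(I)] \textit{The matrix $a$ does not depend on $x$. For each $j$ and each cell $M\subset P_j$, the set $\{a^\perp(\alpha)/\tr a^\perp(\alpha):\alpha\in A_j,\ a^\perp(\alpha)\ne0\}$ is closed.}
\item[(II)] \textit{For each $j$, either $\sigma\equiv0$ on $A_j$, or $a^\perp(x,\alpha)$ has rank at least $\min(d,2)$ whenever $M\subset P_j$ is a cell of codimension $d\ge1$, $x\in\overline M\cap B$ and $\alpha\in A_j$.}
\end{itemize}
\end{itemize}
The closedness in (I) is automatic if there are finitely many matrices, up to scalar multiples. Condition (II) holds in any chart if, on each $A_j$, the noise is either zero or nondegenerate.

\medskip
\noindent\textsc{The value function ---} An \emph{admissible process} starting at $x$ consists of a filtered probability space, a continuous adapted process $X$ with $X_0=x$, and a progressively measurable family $(m_t)$ of probability measures on $A$. We require that $m_t(A(X_t))=1$ for a.e.\ $t$, almost surely, and that
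$$\varphi(X_t)-\int_0^t\!\!\int_A\big(a:D^2\varphi+b\cdot D\varphi\big)(X_s,\alpha)\,m_s(d\alpha)\,ds$$
be a martingale for every $\varphi\in C_c^2(\R^N)$. On an interface, all convex combinations of the adjacent dynamics are thus allowed, as for $\U^-$ in \cite{BBC2}. With $\Lambda_t=\int_0^t\int_Ac(X_s,\alpha)\,m_s(d\alpha)\,ds$, we set
$$\U(x):=\inf\ \E\int_0^\infty e^{-\Lambda_t}\int_Al(X_t,\alpha)\,m_t(d\alpha)\,dt,$$
the infimum being taken over all admissible processes starting at $x$.

\section{The pde formulation of the problem}

From now on, \hyp{\rm C}{1}, \hyp{\Omega}{} and \hyp{\sigma}{} are assumed. Supersolutions are those of Ishii.

\begin{definition}
A lower semicontinuous function $v$ with values in $(-\infty,+\infty]$ is a \emph{supersolution} if the following holds. Whenever $\varphi\in C^2$ and $v-\varphi$ has a local minimum equal to $0$ at $x$, we have $\max_{\alpha\in A(x)}L_\alpha\varphi(x)\ge0$.
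\end{definition}

Let $M$ be a cell in a chart. A control $\alpha$ is \emph{tangential} on $M$ if $M\subset P_\alpha$ and $a^\perp(\cdot,\alpha)=0$ on $M$. A unit vector $\theta\in T_M^\perp$ is a \emph{leg} if there is a control $\alpha$ such that, for $x\in M$,
\begin{equation}\label{leg}
a^\perp(x,\alpha)\text{ is a positive multiple of }\theta\otimes\theta,\qquad x+t\theta\in P_\alpha\ \text{ for small }t>0.
\end{equation}
By \hyp{\sigma}{}, the set $R_M$ of legs is compact and does not depend on $x\in M$. In case (II) it is empty unless $M$ has codimension one. In that case it consists of the normals pointing to a side where a noisy control is available.

Since the problem is convex, it is natural to write the subsolution inequalities in the sense of distributions. We denote by $D_M$ the derivative along $M$. If $M$ is a point, integrals over $M$ are evaluations.

\begin{definition}\label{def:sub}
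Let $\OO$ be an open subset of a chart and let $\delta\ge0$. A locally Lipschitz function $u$ is a \emph{$\delta$-subsolution} in $\OO$ if, for each cell $M$, there is a measurable map $q:M\cap\OO\to T_M^\perp$, bounded on the trace of each compact subset of $\OO$, with the following two properties.
\begin{itemize}
\item[\rm(T)] For every tangential control,
$$-a:D_M^2u-b\cdot(D_Mu+q)+cu-l\le-\delta\quad\text{in }\mathcal D'(M\cap\OO).$$
\item[\rm(K)] For every $\theta\in R_M$ and every nonnegative $\varphi\in C_c^\infty(M\cap\OO)$,
$$\int_M(q\cdot\theta)\,\varphi\ \le\ \liminf_{t\downarrow0}\int_M\frac{u(x+t\theta)-u(x)}{t}\,\varphi(x)\,dx .$$
\end{itemize}
We say \emph{subsolution} if $\delta=0$, and \emph{strict subsolution} if $\delta>0$. In a general open set, we require this in a neighborhood of each point. A \emph{solution} is both a subsolution and a supersolution.
\end{definition}

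On an open cell we have $q=0$ and there are no legs. There, (T) is equivalent to the usual viscosity inequality \cite{Ish}. A \emph{classical subsolution} is a function $w\in C^2$ such that $L_\alpha w(x)\le0$ for all $x$ and all $\alpha\in A(x)$.

\subsection{Properties of sub and supersolutions}

\begin{lemma}\label{lem:comb}
Let $u$ be a $\delta$-subsolution, $\lambda\in[0,1]$, $\delta'\ge0$ and $\phi,\beta\in C^2$. Assume that, for all $x$ and all $\alpha\in A(x)$,
$$-\lambda\delta+(1-\lambda)L_\alpha\phi-a:D^2\beta-b\cdot D\beta+c\beta\le-\delta'.$$
Then $\lambda u+(1-\lambda)\phi+\beta$ is a $\delta'$-subsolution.
\end{lemma}

\begin{proof}
For a $C^2$ function $w$, take for $q$ the normal part of $Dw$. Then (K) is an equality. The left-hand side of (T) equals $L_\alpha w$, because a nonnegative matrix with $a^\perp=0$ has only a tangential block. Now (T) is affine in $(u,q)$, and (K) is preserved by linear combinations in which the coefficient of $u$ is nonnegative.
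\end{proof}

The next lemma makes (K) stable under limits.

\begin{lemma}\label{lem:page}
Let $\theta\in R_M$, let $\alpha$ be as in \eqref{leg}, and let $0\le\varphi\in C_c^\infty(M)$. Let $\Pi$ be the set of points $x+t\theta$ with $x\in M$ near $\supp\varphi$ and $0<t<t_0$, where $t_0$ is small. Assume that $w$ is Lipschitz and that $a(\cdot,\alpha):D^2w\ge-C_0$ in $\mathcal D'(\Pi)$. Then $f(t)=\int_Mw(x+t\theta)\varphi(x)\,dx$ satisfies $f''\ge-C$ in $(0,t_0)$. The constant $C$ depends only on $\varphi$, $C_0$, the Lipschitz bounds of $w$ and $a$, and a positive lower bound for $a\theta\cdot\theta$ on $\Pi$. Consequently, the inequality in {\rm(K)} for $w$ is equivalent to
\begin{equation}\label{Kt}
\int_M(q\cdot\theta)\,\varphi\le\frac{f(t)-f(0)}t+\frac{Ct}2\qquad\text{for all }t\in(0,t_0).
\end{equation}
\end{lemma}

\begin{proof}
The matrix $a$ is tangent to $\Pi$. In case (I) this follows from \eqref{leg} and $a\ge0$, and in case (II) the set $\Pi$ is open in $\R^N$. We use the coordinates $(z,t)$ on $\Pi$ and divide the inequality by $a\theta\cdot\theta$. Every term other than $\partial_{tt}w$ is then a Lipschitz function times a $z$-derivative of a first derivative of $w$. Multiplying by $\varphi$ and integrating by parts once in $z$ gives $f''\ge-C$. Hence the right-hand side of \eqref{Kt} is nondecreasing in $t$, which proves the last claim.
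\end{proof}

\begin{lemma}\label{lem:limit}
A locally uniform limit of equi-Lipschitz classical subsolutions is a subsolution.
\end{lemma}

\begin{proof}
Let $w_n\to u$, and let $q_n$ be the normal part of $Dw_n$ on a cell $M$. Along a subsequence, $q_n\to q$ weakly-$*$, and (T) passes to the limit. For each leg, Lemma~\ref{lem:page} gives \eqref{Kt} for $(w_n,q_n)$ with a constant independent of $n$. Letting $n\to\infty$ and then $t\to0$ gives (K).
\end{proof}

We say that (LC) \emph{holds at} $x_0$ if there are no strict subsolution $u$ and supersolution $v$, defined near $x_0$, such that $u-v$ has a positive local maximum at $x_0$. By Lemma~\ref{lem:comb}, such a maximum can always be made strict, by subtracting a small multiple of $|x-x_0|^2$ from $u$.

\begin{lemma}\label{lem:gap}
Let $x_0\in M$, and let $B'$ be a small closed ball centered at $x_0$. Assume that {\rm(LC)} holds at every point of $B'\setminus M$. Let $u$ be a strict subsolution and $v$ a supersolution near $B'$, and assume that $u-v$ has a strict maximum $m>0$ over $B'$ at $x_0$. Then, for all small $\eta>0$,
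$$u+\eta|y|\le v+m\quad\text{in }B'.$$
\end{lemma}

\begin{proof}
The inequality holds on $M$, and also on $\partial B'$ if $\eta$ is small. Since $|y|$ is convex, Lemma~\ref{lem:comb} shows that $u+\eta|y|$ is a strict subsolution off $M$ for small $\eta$. By (LC), $u+\eta|y|-v$ has no positive interior maximum off $M$.
\end{proof}

\subsection{Properties of $\U$}

\begin{theorem}\label{thm:value}
Assume also \hyp{\rm C}{2}. Then $\U$ is a bounded Lipschitz solution, and it is a locally uniform limit of equi-Lipschitz classical subsolutions.
\end{theorem}

\begin{proof}
\textsc{Step 1 ---} Let $d_\alpha=\min(1,\dist(\cdot,P_\alpha))$. We allow every control everywhere, at a price, and we shake the coefficients:
\begin{multline}\label{pen}
\frac un+\max_{\alpha\in A,\ |h|\le n^{-2}}\Big\{-a(x+h,\alpha):D^2u-b(x+h,\alpha)\cdot Du\\
+c(x+h,\alpha)u-l(x+h,\alpha)-n\,d_\alpha(x+h)\Big\}=0 .
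\end{multline}
This is a standard Bellman equation with Lipschitz coefficients and a positive discount. It satisfies the comparison principle, and its bounded viscosity solution $U_n$ is the value function of the corresponding control problem \cite{L,CIL}.

Set $C_*=\|l\|_\infty/\nu$. By \hyp{\rm C}{2}, the constant $C_*$ is a supersolution of \eqref{pen}, so $0\le U_n\le C_*$. By \hyp{\rm C}{2} again, $|DU_n|\le C_*$ in the viscosity sense, so the $U_n$ are equi-Lipschitz. Let $\bar U$ be the locally uniform limit of a subsequence.

\textsc{Step 2 ---} For $|h|\le n^{-2}$, the function $U_n(\cdot-h)$ is a viscosity subsolution of the convex equation $u/n+\max_{\alpha\in A}\{L_\alpha u-nd_\alpha\}=0$. Hence so is the mollification $w_n$ of $U_n$ at scale $n^{-2}$. This is Krylov's argument \cite{Kr}; see \cite{BJ}. Since $w_n\ge0$ and $d_\alpha=0$ on $P_\alpha$, the function $w_n$ is a classical subsolution of \eqref{HJB}. By Lemma~\ref{lem:limit}, $\bar U$ is a subsolution.

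Suppose that a test function touches $\bar U$ strictly from below at $x$. The supersolution inequality for \eqref{pen} holds at points $x_n\to x$, with controls $(\alpha_n,h_n)$, and it forces $d_{\alpha_n}(x_n+h_n)=O(1/n)$. Any limit point of $(\alpha_n)$ therefore belongs to $A(x)$. Dropping the penalty and passing to the limit shows that $\bar U$ is a supersolution.

\textsc{Step 3 ---} Consider an admissible process with finite cost. Since $l\ge1$, we have $\E e^{-\Lambda_T}\to0$ as $T\to\infty$. It\^o's formula then shows that $w_n(x)$ is at most the cost. Hence $\bar U\le\U$.

Conversely, take $1/n$-optimal controls for $U_n(x)$. The coefficients are bounded and continuous, so the laws of the corresponding relaxed controlled processes are tight. Any limit $(X,m)$ solves the martingale problem of Section~2 \cite{ENJ}. For all $T,K>0$, passing to the limit in the costs gives
$$\E\int_0^Te^{-\Lambda_t}\int_A\big(l(X_t,\alpha)+Kd_\alpha(X_t)\big)\,m_t(d\alpha)\,dt\le\bar U(x).$$
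Letting $K\to\infty$ shows that the process is admissible. Letting $T\to\infty$ gives $\U(x)\le\bar U(x)$.
\end{proof}

The approximation by smooth subsolutions in this proof is in the spirit of the duality theorem of Fleming and Vermes \cite{FV}.

\section{Uniqueness result}

We begin with the local statement. Its proof in case (I) is given in the Appendix, and we deduce case (II) from it here.

\begin{theorem}\label{thm:local}
Property {\rm(LC)} holds at every point.
\end{theorem}

\begin{proof}
Case (I) is Proposition~\ref{prop:flat}. In case (II), we argue by induction on the codimension $d$ of the cell $M$ containing $x_0$. Let $u$ be a $\delta$-subsolution with $\delta>0$, let $v$ be a supersolution, and assume that $u-v$ has a strict local maximum $m>0$ at $x_0$.

If $d=0$, then \eqref{HJB} is a standard Bellman equation near $x_0$. By \cite{Ish}, $u$ is a viscosity subsolution of $L_\alpha u\le-\delta$ for every $\alpha\in A(x_0)$. The classical comparison argument for a strict subsolution \cite{CIL} gives a contradiction. Assume now that $d\ge1$.

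\textsc{Step 1: blow-up ---} By the induction hypothesis and Lemma~\ref{lem:gap}, $u+\eta|y|\le v+m$ near $x_0$ for some $\eta>0$. Set
$$u_r(x)=\frac{u(x_0+rx)-u(x_0)}r,\qquad v_r(x)=\frac{v(x_0+rx)-v(x_0)}r .$$
Along a sequence $r\to0$, the functions $u_r$ converge locally uniformly to some $\bar u$, and the fields $q(x_0+r\,\cdot)$ converge weakly-$*$ on each cell. Let $\bar v$ be the lower half-relaxed limit of $v_r$ along this sequence. Then
\begin{equation}\label{blow}
\bar u+\eta|y|\le\bar v,\qquad\bar u(0)=\bar v(0)=0 .
\end{equation}

We define a \emph{frozen problem}, whose regions and cells are the tangent cones at $x_0$ of the original ones. To $\alpha\in A(x_0)$ we associate the operator
$$\bar L_\alpha w=\begin{cases}-b(x_0,\alpha)\cdot Dw+c(x_0,\alpha)u(x_0)-l(x_0,\alpha)&\text{if }\sigma(\cdot,\alpha)\equiv0,\\
-a(x_0,\alpha):D^2w&\text{otherwise.}\end{cases}$$
The rank condition in (II) holds at $x_0$ for all the cells adjacent to $x_0$. Hence the frozen problem has the same tangential controls and the same legs as the original one. It satisfies (I) by compactness of the sets $A_j$.

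\textsc{Step 2: the limit inequalities ---} Suppose that $\varphi$ touches $\bar v$ strictly from below at $\bar x$. Along a subsequence, there are points $x_r\to\bar x$ with $v_r(x_r)\to\bar v(\bar x)$, and controls $\alpha_r$ available at $x_0+rx_r$, such that
$$-r^{-1}a:D^2\varphi(x_r)-b\cdot D\varphi(x_r)+c\,v(x_0+rx_r)-l\ge0 .$$
We may assume that the $\alpha_r$ lie in one set $A_j$ and converge to some $\alpha$, which is then available at $\bar x$. If $\sigma\equiv0$ on $A_j$, we pass to the limit, using $v(x_0+rx_r)\to v(x_0)<u(x_0)$. Otherwise we first multiply by $r$. In both cases $\bar L_\alpha\varphi(\bar x)\ge0$, so $\bar v$ is a supersolution of the frozen problem.

For a noise-free control, (T) passes to the weak limit on every cell, with right-hand side $-\delta$. A noisy control is tangential only on open cells. There it gives $a(x_0+rx,\alpha):D^2u_r\ge-Cr$, and hence $\bar L_\alpha\bar u\le0$. The same bound allows us to apply Lemma~\ref{lem:page} to $u_r$, uniformly in $r$, on the cells of codimension one. Thus \eqref{Kt} passes to the limit, and $\bar u$ satisfies (K).

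\textsc{Step 3: conclusion ---} Let $\tilde u=\bar u+\eta(\sqrt{1+|y|^2}-1)$. The added term has zero gradient at $0$, and its Hessian in $y$ is $\eta I$ there. Since $\tr a^\perp(x_0,\alpha)$ is bounded below by a positive constant for the noisy controls, $\tilde u$ is a strict subsolution of the frozen problem near $0$. So is $\tilde u+1$, because the operators $\bar L_\alpha$ have no zero-order term in $w$. By \eqref{blow}, $\tilde u+1-\bar v$ has a positive maximum at $0$. This contradicts Proposition~\ref{prop:flat}.
\end{proof}

The global result follows without any controllability.

\begin{theorem}\label{thm:comp}
Let $\OO\subset\R^N$ be open. Let $u\in C(\overline\OO)$ be a bounded subsolution in $\OO$. Let $v$ be lower semicontinuous and bounded below on $\overline\OO$, and a supersolution in $\OO$. If $u\le v$ on $\partial\OO$, then $u\le v$ in $\OO$.
\end{theorem}

\begin{proof}
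Assume that $\sup(u-v)>0$, and set $\tilde u=\mu u-\kappa\sqrt{1+|x|^2}$ with $0<\mu<1$ and $\kappa>0$. We have $L_\alpha0=-l\le-1$. By Lemma~\ref{lem:comb}, $\tilde u$ is therefore a strict subsolution when $\kappa$ is small compared with $1-\mu$. For $\mu$ close to $1$ and $\kappa$ small, $\tilde u-v$ attains a maximum larger than $(1-\mu)\|u\|_\infty$. This maximum is positive and is not attained on $\partial\OO$, which contradicts Theorem~\ref{thm:local}.
\end{proof}

Combining Theorems~\ref{thm:value} and~\ref{thm:comp}, we obtain the characterization of the value function.

\begin{theorem}\label{thm:main}
Assume \hyp{\rm C}{1}, \hyp{\rm C}{2}, \hyp{\Omega}{} and \hyp{\sigma}{}. Then $\U$ is the unique bounded solution of \eqref{HJB} in $\R^N$. It is the largest bounded subsolution and the smallest supersolution that is bounded below.
\end{theorem}

\section{Stability}

In this section we also assume \hyp{\rm C}{2}. We first show that (T) and (K) describe exactly the closure of the set of classical subsolutions. In particular, Definition~\ref{def:sub} does not depend on the choice of the charts or of the cells.

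\begin{theorem}\label{thm:smooth}
A bounded Lipschitz function on $\R^N$ is a subsolution if and only if it is a locally uniform limit of equi-Lipschitz classical subsolutions.
\end{theorem}

\begin{proof}
One implication is Lemma~\ref{lem:limit}. Conversely, let $u$ be a subsolution. Replacing $u$ by $u+C$ and $l$ by $l+Cc$, we may assume that $u\ge1$. We add one control, available everywhere, with $\sigma=0$, $b=0$, $c=1$ and $l=u(x)$. The new problem satisfies all our assumptions. The new control gives an equality when applied to $u$, so $u$ is both a subsolution and a supersolution of the new problem. By Theorem~\ref{thm:main}, $u$ is its value function, and Theorem~\ref{thm:value} provides the approximation.
\end{proof}

\begin{corollary}
{\rm(i)} Let $u$ be a bounded Lipschitz subsolution. For every admissible process,
$$e^{-\Lambda_t}u(X_t)+\int_0^te^{-\Lambda_s}\int_Al(X_s,\alpha)\,m_s(d\alpha)\,ds$$
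is a submartingale.

{\rm(ii)} Let $\U$ and $\U'$ be the value functions of two problems with the same regions and the same noise. If their coefficients $b,c,l$ differ by at most $\eps$, then $\|\U-\U'\|_\infty\le C\eps$, where $C$ depends only on $\nu$ and the bounds on $l$.
\end{corollary}

\begin{proof}
For (i), apply It\^o's formula to the approximations of Theorem~\ref{thm:smooth}, which are uniformly bounded by construction. For (ii), the functions $w_n$ from the proof of Theorem~\ref{thm:value} satisfy $L'_\alpha w_n\le C\eps$. Since $l'\ge1$, the functions $w_n/(1+C\eps)$ are classical subsolutions of the second problem. Hence $\U\le(1+C\eps)\U'$, and we conclude by symmetry.
\end{proof}

There is no such stability with respect to the noise, because an arbitrarily small perturbation can remove the legs of a corner. The following example shows this, and it also shows that (K) cannot be dropped.

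Let $N\ge2$, and let $\theta_0,\dots,\theta_N$ be the unit vectors pointing to the vertices of a regular simplex centered at $0$. For each $j$, let $P_j$ be a closed polyhedral cone containing $\theta_j$ in its interior. We take it so narrow that $x\cdot\theta_j>x\cdot\theta_i$ for $i\ne j$ and $x\in P_j\setminus\{0\}$. For $\eps\ge0$, consider the following controls:
\begin{itemize}
\item in $P_j$, diffusing: $a=\theta_j\otimes\theta_j+\eps I$, $b=0$, $c=1$, $l=1$;
\item everywhere, waiting: $a=0$, $b=0$, $c=1$, $l=2$;
\item everywhere, pushing: $a=0$, $|b|\le1$, $c=0$, $l=1$.
\end{itemize}
All our assumptions hold. We denote the value function by $\U^\eps$.

\begin{proposition}\label{prop:ex}
We have $\U^0(0)=1$, and $\U^\eps(0)=2$ for every $\eps>0$. Moreover, for $\eps=0$, the comparison principle fails if any one of the $N+1$ legs of the origin is omitted from {\rm(K)}.
\end{proposition}

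\begin{proof}
The constant $1$ is a classical subsolution and waiting forever costs $2$, so $1\le\U^\eps\le2$. For $\eps=0$, consider the Walsh Brownian motion on the rays $\R_+\theta_j$, with equal weights and variance $2$ per unit time \cite{BPY}. It spends no time at $0$, and it is a martingale because $\sum\theta_j=0$. It is therefore admissible, with cost $1$. Thus $\U^0(0)=1$.

For $0<\kappa\le1$, let $u=1+\kappa\exp(-\max_jx\cdot\theta_j)$. Then $u\le2$, and $u$ is $1$-Lipschitz. Near $P_j\setminus\{0\}$ it is a classical subsolution for every $\eps\ge0$. The cells outside $\bigcup P_j$ have no legs, and (T) holds on them with $q=0$. At the origin, (T) holds for every $q$ with $|q|\le1$.

If $\eps>0$, the origin has no legs, so $u$ is a subsolution. Theorem~\ref{thm:main} with $\kappa=1$ gives $\U^\eps(0)\ge2$.

If $\eps=0$, the legs of the origin are the $\theta_j$, and (K) reads $q\cdot\theta_j\le-\kappa$. For $\kappa=1/N$, the vector $q=\theta_i$ satisfies this for all $j\ne i$. So $u$ satisfies every condition except the one on the leg $\theta_i$, and yet $u(0)>\U^0(0)$.
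\end{proof}

\section{Further Remarks and Extensions}\label{sec:FRE}

Multiplying $(a,b,c,l)$ by a smooth positive function of $x$, which may depend on $\alpha$, changes neither subsolutions nor supersolutions. Case (I) therefore covers $a(x,\alpha)=\lambda(x,\alpha)a(\alpha)$, when $\lambda$ is smooth and bounded above and below by positive constants.

Theorem~\ref{thm:comp} also applies to evolution equations. One treats $t$ as a state variable without noise, with drift $-1$, or $0$ for a singular control. The interfaces may then move, as long as \hyp{\Omega}{} and \hyp{\sigma}{} hold in space-time. Subtracting $\kappa/(T-t)$ from the subsolution removes the need for an inequality at the final time $T$.

Three questions are not settled here.
\begin{itemize}
\item Assumption \hyp{\rm C}{2} serves to make $\U$ bounded and Lipschitz. Without it, the value function need not be Lipschitz and Definition~\ref{def:sub} does not apply to it. In particular, our results do not contain those of \cite{BBC2,BC2} under normal controllability alone.
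\item Assumption \hyp{\sigma}{} excludes a variable noise that is tangent to an interface, or whose normal block has rank one on a cell of codimension at least two. Proposition~\ref{prop:ex} suggests that some stability of the legs along the interface would then have to be assumed.
\item We have studied the analogue of $\U^-$, but not that of the maximal Ishii solution $\U^+$ of \cite{BBC2}.
\end{itemize}

\section{Appendix: the flat case with constant noise}

We work in a chart satisfying (I). Of \hyp{\rm C}{1} we use only that $b,c,l$ are continuous and that $c\ge0$. In particular, the result applies to the frozen problem of Section~4.

\begin{proposition}\label{prop:flat}
Under these assumptions, {\rm(LC)} holds at every point.
\end{proposition}

\begin{proof}
We argue by induction on the codimension $d$ of the cell $M$ containing the point. Assume that $u$ is a strict subsolution, that $v$ is a supersolution, and that $u-v$ has a positive strict local maximum at a point of $M$. By the induction hypothesis, (LC) holds at all nearby points off $M$. If $d=0$, there are no such points.

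\medskip
\noindent\textsc{Step 1: tangential regularization ---} We convolve $u$, and the field $q$ of each cell, with a nonnegative smooth kernel in the variable $z\in T_M$. All cells are locally invariant under translations in $z$, so (K) is preserved on every cell. The matrices $a$ are constant, and $u$, $Du$ and $q$ are bounded. Hence (T) is preserved up to an error that tends to $0$ with the size of the kernel.

For a small kernel, the new function is a strict subsolution, and its difference with $v$ still has a positive local maximum. If $d=0$, the new function is smooth. It is then a test function for $v$, and we have a contradiction. So let $d\ge1$. By the induction hypothesis, the new maximum point lies on $M$. We take it as the origin, and we make the maximum strict.

Renaming the function, we are now in the following situation:
\begin{itemize}
\item $u$ is a $\delta$-subsolution for some $\delta>0$, and $u-v$ has a strict local maximum $m>0$ at $0$;
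\item $u$ is smooth in $z$, and $D_zu$ is Lipschitz in $(z,y)$;
\item on $M$, the field $q$ is continuous and (T) holds pointwise;
\item for every $\theta\in R_M$,
\begin{equation}\label{Kpt}
\liminf_{t\downarrow0}\frac{u(0,t\theta)-u(0,0)}t\ge q(0)\cdot\theta .
\end{equation}
\end{itemize}
The last property is (K) for the original function, with a translate of the kernel as test function.

\medskip
\noindent\textsc{Step 2: a smooth competitor ---} Set
$$\phi(z,y)=u(z,0)+q(0)\cdot y,\qquad g=u-\phi .$$
Then $g(z,0)=0$ and, for some $L\ge1$,
\begin{equation}\label{gLip}
|g(z,y)-g(z,y')|\le L|y-y'|,\qquad|g(z,y)-g(z',y)|\le L|z-z'|\,|y| .
\end{equation}
From now on, $a^\perp$ always denotes the block normal to $M$, and $s(\alpha)=\tr a^\perp(\alpha)$.

By (T), $L_\alpha\phi(0)\le-\delta$ for all $\alpha\in A(0)$ with $s(\alpha)=0$. By compactness, there are $s_0,C_0>0$ and a closed ball $B'$ centered at $0$ such that, in $B'$ and for $\alpha\in A(0)$,
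\begin{equation}\label{phi}
L_\alpha\phi\le-\delta/2\quad\text{if }s(\alpha)\le s_0,\qquad L_\alpha\phi\le C_0\quad\text{in all cases.}
\end{equation}
We take $B'$ of radius at most $1$, and so small that the maximum at $0$ is strict over $B'$. By Lemma~\ref{lem:gap}, we can fix $\eta\in(0,1)$ such that
\begin{equation}\label{start}
u+3\eta|y|\le v+m\quad\text{and}\quad4\eta(|b|+c)\le\delta/4\qquad\text{in }B'.
\end{equation}
Our aim is to replace $u$ by $\phi$ in the first inequality.

\medskip
\noindent\textsc{Step 3: legs and other directions ---} Let $Q_\rho=\{|z|\le r,\ |y|\le\rho\}$. We use \eqref{Kpt}, \eqref{gLip} and the compactness of $R_M$. They provide $r,\rho_0,\kappa>0$ such that $Q_{\rho_0}\subset B'$ and $g\ge-\eta|y|/2$ at all points of $Q_{\rho_0}$ with $\dist(\hat y,R_M)\le\kappa$.

Choose a smooth function $\omega$ on the unit sphere of $T_M^\perp$, with values in $[0,1]$. We require that it vanish near $R_M$ and equal $1$ where $\dist(\cdot,R_M)\ge\kappa$. If $R_M$ is empty, we take $\omega\equiv1$. Since $g\ge-L|y|$, we have
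\begin{equation}\label{glow}
g\ge-\big(\eta/2+L\,\omega(\hat y)\big)|y|\qquad\text{in }Q_{\rho_0}.
\end{equation}

We claim that there is $c_1>0$ such that
\begin{equation}\label{gain}
a(\alpha):D^2|y|=\frac{s(\alpha)-a^\perp(\alpha)\hat y\cdot\hat y}{|y|}\ \ge\ \frac{c_1s(\alpha)}{|y|}
\end{equation}
whenever $x=(z,y)\in Q_{\rho_0}\setminus M$, $\alpha\in A(x)$ and $\hat y\in\supp\omega$.

To see this, fix $j$. Consider the pairs $(E,e)$ in which $E$ belongs to the closed set appearing in (I), and $e\in\supp\omega$ is a direction pointing into $P_j$. These pairs form a compact set. As $E\ge0$ and $\tr E=1$, we have $Ee\cdot e\le1$, with equality only if $E=e\otimes e$. In that case $e$ would be a leg, which is impossible in $\supp\omega$. The claim follows by compactness.

The function $|y|^2\omega(\hat y)$ is homogeneous of degree two. Its Hessian is therefore bounded in norm by some $C_1$, and it vanishes where $\hat y\notin\supp\omega$. We fix $\tau=1/n$, with $n$ an integer so large that
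\begin{equation}\label{tau}
\tau LC_1\le\eta c_1,\qquad\tau\,\Big|D\Big[|y|^2\big(\eta/2-L\omega(\hat y)\big)\Big]\Big|\le\eta|y| .
\end{equation}

\medskip
\noindent\textsc{Step 4: deformation of $u$ into $\phi$ ---} For $\lambda\in[0,1]$, consider the statement
\begin{equation}\tag{$\mathcal P_\lambda$}
\phi+\lambda g+(1+2\lambda)\eta|y|\le v+m\quad\text{in }Q_\rho,\text{ for some }\rho>0 .
\end{equation}
By \eqref{start}, $(\mathcal P_1)$ holds. We show that $(\mathcal P_\lambda)$ implies $(\mathcal P_{\lambda'})$, where $\lambda'=\lambda-\tau\ge0$. For a small $\rho\le\rho_0$, for which $(\mathcal P_\lambda)$ holds, set
$$W=\phi+\lambda'g+\beta,\qquad\beta(y)=(1+2\lambda-\tau)\eta|y|+\frac\tau\rho|y|^2\Big(\frac\eta2-L\omega(\hat y)\Big).$$

We first check that $W$ is a strict subsolution in the interior of $Q_\rho\setminus M$. There, \eqref{tau} gives $|D\beta|\le4\eta$ and $|\beta|\le4\eta|y|$. By \eqref{start}, we get $-b\cdot D\beta+c\beta\le\delta/4$.

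Let $\alpha\in A(x)$. The coefficient of $|y|$ in $\beta$ is at least $\eta$. If $\hat y\in\supp\omega$, then \eqref{gain}, \eqref{tau} and $|y|\le\rho$ give
$$a:D^2\beta\ \ge\ \frac{s(\alpha)}\rho\big(\eta c_1+\tau\eta-\tau LC_1\big)\ \ge\ \frac{\tau\eta\,s(\alpha)}\rho .$$
If $\hat y\notin\supp\omega$, the same lower bound follows from the convexity of $|y|$. Together with \eqref{phi}, this yields
$$-\lambda'\delta+(1-\lambda')L_\alpha\phi-a:D^2\beta-b\cdot D\beta+c\beta\le
\begin{cases}-\delta/4&\text{if }s(\alpha)\le s_0,\\ C_0+\delta/4-\tau\eta s_0/\rho&\text{otherwise.}\end{cases}$$
For small $\rho$, the second bound is also at most $-\delta/4$. Since $W=\lambda'u+(1-\lambda')\phi+\beta$, Lemma~\ref{lem:comb} proves the claim.

Next we check that $W\le v+m$ on $M$ and on $\partial Q_\rho$.
\begin{itemize}
\item On $M$, we have $W=u\le v+m$.
\item On $\{|y|=\rho\}$, the difference between $W$ and the left-hand side of $(\mathcal P_\lambda)$ is $-\tau\big(g+(\eta/2+L\omega)\rho\big)$. This is nonpositive by \eqref{glow}.
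\item On the compact set $\{|z|=r,\ |y|\le\rho_0\}$, the maximum of $u-v$ is strictly less than $m$. Since $W-u=O(\rho)$ in $Q_\rho$, we get $W\le v+m$ on $\{|z|=r\}\cap Q_\rho$ for small $\rho$.
\end{itemize}
If the maximum of $W-v$ over $Q_\rho$ were larger than $m$, it would be a positive interior maximum off $M$. The induction hypothesis excludes this. Hence $W\le v+m$ in $Q_\rho$.

Finally, for $|y|\le\eta\rho/L$ we have
$$\beta(y)\ge(1+2\lambda-\tau)\eta|y|-\tau\eta|y|=(1+2\lambda')\eta|y| .$$
This proves $(\mathcal P_{\lambda'})$.

\medskip
\noindent\textsc{Step 5: conclusion ---} After $n$ steps we reach $(\mathcal P_0)$, that is, $\phi+\eta|y|\le v+m$ near $0$, with equality at $0$. For every $K>0$, the smooth function $\phi+K|y|^2-m$ therefore touches $v$ from below at $0$. Since $v$ is a supersolution and $cm\ge0$, there is $\alpha\in A(0)$ such that
$$L_\alpha\phi(0)-2Ks(\alpha)\ge0 .$$
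By \eqref{phi}, this is impossible if $s(\alpha)\le s_0$. It is also impossible if $s(\alpha)>s_0$, as soon as $2Ks_0>C_0$. This contradiction completes the induction.
\end{proof}

\end{document}
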